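# Bobkov's isoperimetric bound from one random segment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Bobkov's lower bound on the Cheeger constant of a convex domain, and more generally of a log-concave measure, with an explicit constant. We join a random point to a given set by a segment, using Knothe's coupling. The parallelogram law bounds the length of the segment, and Cauchy–Schwarz turns this into an isoperimetric inequality. The proof uses no localization, Gaussian comparison, transference principle or reverse Hölder inequality.

## 1. Introduction

Let $\mu$ be a probability measure on $\mathbb R^n$ with a Borel density $\rho$ that is log-concave:
$$\rho((1-t)x+ty)\ge\rho(x)^{1-t}\rho(y)^t\qquad(x,y\in\mathbb R^n,\ 0<t<1).$$
The main example is the uniform measure on a bounded convex domain $K$. For a Borel set $W$ with open $\varepsilon$-neighbourhood $W_\varepsilon$, put
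$$\mu^+(W)=\liminf_{\varepsilon\downarrow0}\frac{\mu(W_\varepsilon\setminus W)}{\varepsilon},\qquad 
D_{\rm Che}(\mu)=\inf_{0<\mu(W)<1}\frac{\mu^+(W)}{\min(\mu(W),1-\mu(W))}.$$
For a domain, the boundary can also be measured by $\mathcal H^{n-1}(\partial W\cap K)/\operatorname{vol}(K)$. Section 4 covers that convention, with the same constants.

Throughout, $X$ has law $\mu$ and $\kappa=\dfrac{\log 2}{3\sqrt2}$.

**Theorem 1.** *Fix $x_0\in\mathbb R^n$ and $r\ge0$. Put $q(x)=|x-x_0|^2-r^2$ and $M=\mathbb E\sqrt{|q(X)|}$. Then every Borel set $W$ satisfies*
$$\mu^+(W)\ \ge\ \frac{\kappa}{M}\,\mu(W)\,(1-\mu(W)).$$

**Corollary 2 (Bobkov's bound).** *For any $x_0\in\mathbb R^n$, let $E$ and $S$ be the mean and standard deviation of $R=|X-x_0|$. Then*
$$D_{\rm Che}(\mu)\ge\frac1{18\sqrt{ES}}\qquad\text{and}\qquad D_{\rm Che}(\mu)\ge\frac1{13\operatorname{Var}(R^2)^{1/4}}.$$

*Proof.* Theorem 1 gives $D_{\rm Che}(\mu)\ge\kappa/(2M)$. For $r=E$, Cauchy–Schwarz gives
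$$M^2\le\mathbb E|R-E|\cdot\mathbb E(R+E)\le 2ES.$$
For $r^2=\mathbb ER^2$, Jensen's inequality gives $M\le\operatorname{Var}(R^2)^{1/4}$. Finally, $2\sqrt2/\kappa<18$ and $2/\kappa<13$. ∎

The first inequality, for uniform measures and with an unspecified constant, is the main theorem (Theorem 1.1) of E. Milman's paper [M3]. The second is Bobkov's original formulation [B].

### Earlier proofs

1. Bobkov [B] uses the localization method of Kannan, Lovász and Simonovits [KLS], together with moment inequalities for polynomials under log-concave measures.

2. E. Milman [M1, Theorem 5.15] restricts the measure to a ball, applies an isoperimetric bound of [KLS] in terms of chord lengths, and transfers the result back by a stability theorem for the Cheeger constant. The chord bound is proved by localization in [KLS], and by a geometric extension of that method in [M2].

3. E. Milman [M3] compares the uniform measure on $K$ with a Gaussian measure conditioned on $K$. This requires estimates for the conditioned Gaussian (from Caffarelli's contraction theorem or Bakry–Émery theory), a free energy estimate, Borell's lemma, and a transference principle. The transference principle rests on the equivalence of concentration and isoperimetry for log-concave measures.

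Bizeul, Klartag and Lehec [BKL] have recently presented a proof of the KLS conjecture, which determines $D_{\rm Che}(\mu)$ up to a universal constant. That is a stronger and much deeper result, and we do not use it.

### What is new

The inequality is Bobkov's. Our contribution is a proof that needs none of the theorems just listed. Its one ingredient is the following classical property of Knothe's coupling, which we prove in Section 3 by one-variable calculus and Fubini's theorem.

**Lemma 3.** *Let $A$ be a Borel set with $a=\mu(A)>0$. There are random vectors $X_0$ with law $\mu$ and $X_1$ with law $\mu(\,\cdot\mid A)$ such that $X_t=(1-t)X_0+tX_1$ satisfies*
$$\mathbb E\,g(X_t)\le a^{-t}\int g\,d\mu \tag{1}$$
*for all $t\in[0,1]$ and all Borel $g\ge0$.*

The step that is new, to my knowledge, is the length estimate (2) below. A small set $A$ may lie far from the spherical shell that carries most of $\mu$. But by (1), the law of $X_t$ is at most $2\mu$ up to a time of order $1/\log(1/a)$. This initial piece determines the length of the whole segment, so no tail estimate is needed. The cost is a factor $\log(1/a)$, which cancels exactly against the logarithm in $\int_0^1a^{-t}\,dt$. Sets of all sizes are therefore handled at once, without using concavity of the isoperimetric profile.

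### Sources of the other ideas

The coupling is due to Knothe [K]. Lemma 3 comes from the standard transport proof of the Prékopa–Leindler inequality, and McCann [Mc] gave analogous density bounds for optimal transport.

Transport with controlled density was used to prove Poincaré inequalities in [LV, vR, Ra, BS]. Lower bounds on transport distance times perimeter, in the spirit of our Step 2, appear in [SS, CF]. Fernandez [F] uses the time scale $1/\log(1/a)$ at the other end of the segment, as the time needed to leave a small set.

Combining Brunn–Minkowski with uniform convexity to obtain concentration goes back to [GM, ABV]. The use of the quadratic $q$ and its square root follows Bobkov [B].

## 2. Proof of Theorem 1

We may assume $M<\infty$. Also $M>0$, since spheres are null sets. Let $A$ be a Borel set with $0<a=\mu(A)\le\frac12$. Take the random segment $(X_t)$ of Lemma 3, and let $\ell=|X_1-X_0|$ be its length.

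**Step 1: the segment is short.** Let $s=\log2/\log(1/a)$, so that $0<s\le1$ and $a^{-s}=2$. By the parallelogram law,
$$s^2\ell^2=|X_s-X_0|^2=2q(X_0)+2q(X_s)-4q(X_{s/2}).$$
Writing $q_\pm=\max(\pm q,0)$, we obtain
$$s\ell\le\sqrt{2q_+(X_0)}+\sqrt{2q_+(X_s)}+2\sqrt{q_-(X_{s/2})}.$$
At the times $0$, $s$, $s/2$, the factor $a^{-t}$ in (1) equals $1$, $2$, $\sqrt2$. Hence
$$s\,\mathbb E\ell\le3\sqrt2\;\mathbb E\sqrt{q_+(X)}+2\sqrt2\;\mathbb E\sqrt{q_-(X)}\le3\sqrt2\,M,$$
that is,
$$\mathbb E\ell\le\frac M\kappa\,\log\frac1a. \tag{2}$$

**Step 2: the segment must cross the gap.** Let $B$ be a Borel set at distance at least $\varepsilon>0$ from $A$. Put $b=\mu(B)$ and $G=\mathbb R^n\setminus(A\cup B)$. Let $\tau=\int_0^1\mathbf 1_G(X_t)\,dt$ be the time spent in $G$. By (1),
$$\mathbb E\tau\le\mu(G)\int_0^1a^{-t}\,dt=\mu(G)\,\frac{1-a}{a\log(1/a)}. \tag{3}$$

Suppose $X_0\in B$, an event of probability $b$. The $\ell$-Lipschitz function $t\mapsto\operatorname{dist}(X_t,A)$ then goes from at least $\varepsilon$ to $0$. So it lies in $(0,\varepsilon)$ for a time at least $\varepsilon/\ell$, and at those times $X_t\in G$. Thus $\ell\tau\ge\varepsilon$ on this event. By Cauchy–Schwarz, (2) and (3),
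$$\varepsilon b^2\le\big(\mathbb E\sqrt{\ell\tau}\,\big)^2\le\mathbb E\ell\cdot\mathbb E\tau\le\frac M\kappa\cdot\frac{1-a}{a}\,\mu(G). \tag{4}$$

**Step 3: let $\varepsilon\downarrow0$.** We may assume that $v=\mu(W)\in(0,1)$ and $\mu^+(W)<\infty$, so that $\mu(W_\varepsilon)\downarrow v$. For small $\varepsilon$, apply (4) to the sets $W$ and $\mathbb R^n\setminus W_\varepsilon$, taking $A$ to be the one of smaller measure. This gives
$$\frac{\mu(W_\varepsilon\setminus W)}{\varepsilon}\ge\frac\kappa M\cdot\frac{ab^2}{1-a}.$$
As $\varepsilon\downarrow0$, we have $a\to\min(v,1-v)$, while $b$ and $1-a$ both tend to $\max(v,1-v)$. The right side therefore tends to $\kappa\,v(1-v)/M$. ∎

## 3. Proof of Lemma 3

**Claim.** *For any Borel probability densities $p_0,p_1$ on $\mathbb R^n$, there are random vectors $X_0,X_1$ with these densities such that $X_t=(1-t)X_0+tX_1$ satisfies*
$$\mathbb E\,\frac{h(X_t)}{p_0(X_0)^{1-t}\,p_1(X_1)^t}\le\int_{\mathbb R^n}h(x)\,dx \tag{5}$$
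*for all $t\in[0,1]$ and all Borel $h:\mathbb R^n\to[0,\infty]$.*

The denominator is almost surely positive and finite. To deduce Lemma 3, take $p_0=\rho$, $p_1=\rho\mathbf 1_A/a$ and $h=g\rho$. By log-concavity the denominator is at most $a^{-t}\rho(X_t)$. So the left side of (5) is at least $a^t\,\mathbb Eg(X_t)$, which gives (1).

We prove the Claim by induction on $n$.

**Dimension one.** Let $F_i$ be the distribution function of $p_i$, and let $Q_i(u)=\min\{x:F_i(x)\ge u\}$ for $0<u<1$. Take $U$ uniform on $(0,1)$ and set $X_i=Q_i(U)$. Then $X_i$ has density $p_i$.

Almost surely, the increasing function $Q_i$ is differentiable at $U$. Also $F_i'(X_i)=p_i(X_i)$ almost surely, because $X_i$ has a density. Differentiating $F_i(Q_i(u))=u$ gives $Q_i'(U)=1/p_i(X_i)$.

Put $Q=(1-t)Q_0+tQ_1$, so that $X_t=Q(U)$. The arithmetic–geometric mean inequality gives $Q'\ge(Q_0')^{1-t}(Q_1')^t$ almost everywhere. Hence the left side of (5) is at most
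$$\int_0^1h(Q(u))\,Q'(u)\,du\le\int_{\mathbb R}h(x)\,dx.$$
The last inequality holds for every increasing $Q$. For the indicator of an interval it follows from $\int_u^vQ'\le Q(v)-Q(u)$. It extends to open sets by summation, to Borel sets by outer regularity, and to all $h\ge0$ by monotone convergence.

**Induction step.** Write points as $(y,z)\in\mathbb R^{n-1}\times\mathbb R$, and let $m_i(y)=\int p_i(y,z)\,dz$. Let $(Y_0,Y_1)$ be given by the Claim for $m_0,m_1$. Almost surely, $k_i=p_i(Y_i,\cdot)/m_i(Y_i)$ is a probability density on $\mathbb R$.

Given $(Y_0,Y_1)$, construct $(Z_0,Z_1)$ from $k_0,k_1$ as in dimension one, using a new independent uniform variable $U$. This construction is measurable, since $\{Z_i\le z\}=\{U\le\int_{-\infty}^zk_i\}$. The vector $X_i=(Y_i,Z_i)$ has density $p_i$, and $p_i(X_i)=m_i(Y_i)\,k_i(Z_i)$.

Let $H(y)=\int h(y,z)\,dz$ and $Y_t=(1-t)Y_0+tY_1$. Apply the one-dimensional case conditionally on $(Y_0,Y_1)$, and then the induction hypothesis:
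$$\mathbb E\,\frac{h(X_t)}{p_0(X_0)^{1-t}p_1(X_1)^t}\le\mathbb E\,\frac{H(Y_t)}{m_0(Y_0)^{1-t}m_1(Y_1)^t}\le\int_{\mathbb R^{n-1}}H=\int_{\mathbb R^n}h.\qquad∎$$

This completes the proof of Theorem 1 and Corollary 2.

## 4. The Hausdorff measure convention

Let $\mu$ be uniform on a bounded open convex set $K$, and let $A\subset K$ be Borel with $a=\mu(A)$. The same argument gives
$$\frac{\mathcal H^{n-1}(\partial A\cap K)}{\operatorname{vol}(K)}\ge\frac\kappa M\,a(1-a). \tag{6}$$
So Corollary 2 holds for both definitions of $D_{\rm Che}(K)$ used in [M3].

To change convention we use one textbook approximation fact [AFP, Theorem 3.9 and Proposition 3.62]. If $\mathcal H^{n-1}(\partial A\cap K)<\infty$, there are $f_j\in C^\infty(K)$ with
$$f_j\to\mathbf 1_A\ \text{ a.e. in }K,\qquad\lim_j\int_K|\nabla f_j|\,dx\le\mathcal H^{n-1}(\partial A\cap K).$$

Since $A$ and $K\setminus A$ have the same boundary in $K$, we may assume $0<a\le\frac12$. The segment of Lemma 3 lies in $K$ almost surely. In Step 2, replace $\tau$ by $\tau_j=\int_0^1|\nabla f_j(X_t)|\,dt$. Since $X_0$ and $X_1$ have densities, almost surely
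$$\ell\tau_j\ge|f_j(X_1)-f_j(X_0)|\longrightarrow\mathbf 1_{\{X_0\notin A\}}.$$
Fatou's lemma, Cauchy–Schwarz, (1) and (2) now give
$$(1-a)^2\le\liminf_j\ \mathbb E\ell\cdot\mathbb E\tau_j\le\frac M\kappa\cdot\frac{1-a}a\,\lim_j\int_K|\nabla f_j|\,d\mu,$$
and (6) follows. ∎
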